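# A short proof of the Balan–Song formula for the second Lyapunov exponent of the hyperbolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan and Song computed the upper second-moment Lyapunov exponent of the hyperbolic Anderson model with time-white noise. Their proof relies on a large deviation theorem for the parabolic model. We give a direct, elementary proof, which compares the Wiener chaos coefficients with the powers of the norm of one self-adjoint operator. The argument covers both of their main theorems. It also shows that the upper limit is a limit, with a logarithmic error term.

## 1. Introduction

### Setting

Consider, on $\mathbb R^d$, the wave and heat equations

$$\partial_t^2u=\Delta u+u\dot W,\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0,$$

$$\partial_tu=\tfrac12\Delta u+u\dot W,\qquad u(0,\cdot)=1.$$

Write $\hat\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)\,dx$. The noise is centered Gaussian, with

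$$\mathbb E[W(\varphi)W(\psi)]=\int_0^\infty\!\!\int\hat\varphi(t,\xi)\overline{\hat\psi(t,\xi)}\,\mu(d\xi)\,dt$$

for a tempered measure $\mu$. We exclude the trivial case $\mu=0$. As in [BS], one of the following holds.

**(i) Nonnegative covariance.** There is a locally integrable $f\ge0$ such that

$$\int f\varphi\,dx=\int\hat\varphi\,d\mu\qquad\text{for all Schwartz functions }\varphi,\tag{1}$$

and $f(cx)=c^{-\alpha}f(x)$ for some $\alpha>0$ and all $c>0$. Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ holds. The measure $\mu$ may be singular.

**(ii) Rough noise.** Here $d=1$ and $\mu(d\xi)=c_H|\xi|^{1-2H}d\xi$, where $\frac14<H<\frac12$ and $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. We put $\alpha=2-2H$.

Define

$$\mathcal E=\sup_{g\in H^1(\mathbb R^d)}\Big\{V(g)-\tfrac12\|\nabla g\|_2^2\Big\},\qquad \mathcal E_2=\sup_{g\in H^1(\mathbb R^{2d})}\Big\{V_2(g)-\tfrac12\|\nabla g\|_2^2\Big\},$$

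where the suprema are over real $g$ with $\|g\|_2=1$, and

$$V(g)=\int fg^2\,dx,\qquad V_2(g)=\iint f(x_1-x_2)g(x_1,x_2)^2\,dx_1dx_2\qquad\text{in case (i)},$$

$$V(g)=\int\widehat{g^2}\,d\mu,\qquad V_2(g)=\int\widehat{g^2}(\xi,-\xi)\,\mu(d\xi)\qquad\text{in case (ii)}.$$

In case (ii), [BS] writes the same quantities using the unitary Fourier transform $h$ of $g$, for which $h*h=\widehat{g^2}$.

### Previous results

Balan and Song [BS, Theorem 1.1] proved that, in both cases, the solution of the wave equation satisfies

$$\limsup_{t\to\infty}\frac1t\log\mathbb E|u(t,x)|^2=2^{\frac{1-\alpha}{3-\alpha}}\,\mathcal E_2^{\frac{2-\alpha}{6-2\alpha}}=2^{\frac{2-3\alpha}{6-2\alpha}}\,\mathcal E^{\frac{2-\alpha}{6-2\alpha}}.\tag{2}$$

They reduce (2) to the theorem of Huang, Lê and Nualart [HLN, Theorem 1.2], which gives the exponent $\mathcal E_2$ for the heat equation. That theorem covers all integer moments and needs no scaling. Its proof uses a Feynman–Kac formula, large deviations for Brownian functionals with a regularized covariance, and the removal of the regularization.

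For the Riesz kernel $f(x)=|x|^{-\alpha}$, [BS, Theorem 1.2] obtains a true limit for both equations. This uses a second large deviation result, due to Bass, Chen and Rosen [BCR, §2]. Later work on time-independent noise [BCC] also relies on [BCR]. I know of no earlier proof of (2) that avoids such inputs.

### What is new

Put $q(\xi)=(1+|\xi|^2)^{-1}$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(q)=L^2(\mathbb R^d,q(\eta)d\eta)$. Define

$$P\phi(\eta)=\int q(\eta+\xi)\,\phi(\eta+\xi)\,\mu(d\xi),$$

and let $\rho$ be the operator norm of $P$ on $L^2(q)$.

**Theorem.** *In both cases, $0<\alpha<2$ and $0<\rho<\infty$, and the following hold.*

*(a) As $t\to\infty$, $\log\mathbb E|u(t,x)|^2=\lambda t+O(\log t)$, where*

$$\lambda=(2^{1-\alpha}\rho)^{1/(3-\alpha)}\ \text{ for the wave equation},\qquad \lambda=\rho^{2/(2-\alpha)}\ \text{ for the heat equation}.$$

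*(b) $\mathcal E_2=\rho^{2/(2-\alpha)}$ and $\mathcal E=2^{\alpha/(2-\alpha)}\mathcal E_2$.*

Substituting (b) into (a) gives (2), with a limit in place of the upper limit. For the Riesz kernel, $\rho$ is the constant in [BS, Theorem 1.2], as one sees by substituting $\phi=g/\sqrt q$ in (6) below. So (a) contains that theorem too.

The main contribution is the proof. The elementary estimate of Section 2 replaces both large deviation theorems. To my knowledge, the limit and error term for the wave equation are also new in the generality of (i) and (ii).

The only fact about the equations that we take from the literature is that the solution is given by its Wiener chaos series. This belongs to the existence theory presupposed by (2); see [BS17, BJQ, CD, HLN].

### Credit for ideas

The operator $P$ is a form of the classical Birman–Schwinger operator, and a version of it is used for the lower bound in [BCR, §3]. Inequality (8) is standard for $n=1$; see, for example, [BS17]. Comparing $L^\infty$ and $L^2$ growth up to a polynomial factor is an idea from the theory of Schrödinger semigroups [S, §B5].

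Section 3 uses the Laplace transform and time scaling of [BS], which build on [FK] and [BCR]. The dilation and center-of-mass arguments of Section 4 are classical and also appear in [BS]. All of these steps are proved below.

## 2. The key estimate

In both cases $\mu$ is symmetric and $\mu(cA)=c^\alpha\mu(A)$. In case (i) this follows from (1), because $f$ is real and homogeneous. Let $B_r=\{|\xi|\le r\}$. Then $\mu(B_r)=r^\alpha\mu(B_1)$, so

$$\int q^s\,d\mu=\alpha\mu(B_1)\int_0^\infty\frac{r^{\alpha-1}\,dr}{(1+r^2)^s}<\infty\quad\Longleftrightarrow\quad s>\frac\alpha2.\tag{3}$$

In particular, Dalang's condition means $\alpha<2$.

Write $S_k=\xi_1+\dots+\xi_k$. For a Borel function $\phi\ge0$, the iterates of $P$ are defined at every point by

$$P^n\phi(\eta)=\int\phi(\eta+S_n)\prod_{k=1}^nq(\eta+S_k)\,d\mu^{\otimes n}.\tag{4}$$

Set $T_0=1$ and

$$T_n=P^n1(0)=\int\prod_{k=1}^nq(S_k)\,d\mu^{\otimes n}.$$

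For $\phi,\psi\ge0$, Tonelli's theorem and the symmetry of $\mu$ give

$$\langle P\phi,\psi\rangle=\iint(q\phi)(\eta+\xi)\,(q\psi)(\eta)\,d\eta\,\mu(d\xi)=\langle\phi,P\psi\rangle.\tag{5}$$

Thus $P$ respects Lebesgue null sets and is nonzero. In each case below we will see that $P$ is bounded. It is then self-adjoint by (5), and since $|P\phi|\le P|\phi|$,

$$\rho=\sup_{\|\phi\|=1}\langle P\phi,\phi\rangle,\qquad\|P^n\|=\rho^n.\tag{6}$$

Constants $c,C>0$ may change from line to line and never depend on $n$ or $t$.

**Proposition.** *The operator $P$ is bounded, and*

$$T_n\le C(1+n)^{d/2}\rho^n\ \text{ for all }n,\qquad T_n\ge\tfrac12\rho^n\ \text{ for even }n.$$

### Proof in case (ii)

Let $m(\xi)=c_H|\xi|^{1-2H}$. Both $1$ and $m$ belong to $L^2(q)$, because $d=1$ and $H>\frac14$. With respect to the measure $q(\zeta)d\zeta$, the operator $P$ has kernel

$$m(\eta-\zeta)\le m(\eta)+m(\zeta).$$

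So $P$ is Hilbert–Schmidt, and hence bounded. In the variables $\eta_k=S_k$,

$$T_n=\int m(\eta_1)\prod_{k=2}^nm(\eta_k-\eta_{k-1})\prod_{k=1}^nq(\eta_k)\,d\eta_k.\tag{7}$$

Therefore $T_n=\langle m,P^{n-1}1\rangle\le\|m\|\,\|1\|\,\rho^{n-1}$ for $n\ge1$, which gives the upper bound.

For even $n\ge2$, bound the operator norm by the Hilbert–Schmidt norm:

$$\rho^n\le\|P^{n/2}\|_{\mathrm{HS}}^2=\int m(\eta_1-\eta_n)\prod_{k=2}^nm(\eta_k-\eta_{k-1})\prod_{k=1}^nq(\eta_k)\,d\eta_k\le2T_n.$$

The last step uses $m(\eta_1-\eta_n)\le m(\eta_1)+m(\eta_n)$. Both resulting integrals equal (7), the second after reversing the order of the variables. ∎

### Proof in case (i)

**Step 1: the maximum is at the origin.** We claim that for $s>0$ and every $\eta$,

$$\int\prod_{k=1}^nq(\eta+S_k)^s\,d\mu^{\otimes n}\le\int\prod_{k=1}^nq(S_k)^s\,d\mu^{\otimes n}.\tag{8}$$

For $t_1,\dots,t_n>0$, the function $\exp(-\sum_kt_k|S_k|^2)$ is the Fourier transform of a Gaussian density $p$ on $(\mathbb R^d)^n$. Applying (1) in each variable gives

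$$\int e^{-\sum_kt_k|\eta+S_k|^2}\,d\mu^{\otimes n}=\int e^{-i\eta\cdot x_1}\,p(x)\prod_{k=1}^nf(x_k)\,dx.$$

Since $p,f\ge0$, this is largest at $\eta=0$. Integrating over the $t_k$, with

$$q(\xi)^s=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t}e^{-t|\xi|^2}\,dt,$$

proves (8).

**Step 2: the lower bound (Schur's test).** By (8) with $s=1$, we have $P^n1\le T_n$ everywhere. For $\phi\ge0$, Cauchy–Schwarz in (4) then gives $(P^n\phi)^2\le T_n\,P^n(\phi^2)$. By (5),

$$\|P^n\phi\|^2\le T_n\langle P^n(\phi^2),1\rangle=T_n\langle\phi^2,P^n1\rangle\le T_n^2\|\phi\|^2.$$

Since $T_1=\int q\,d\mu<\infty$, the operator $P$ is bounded. By (6), $\rho^n\le T_n$ for all $n$.

**Step 3: the upper bound.** Fix $s\in(\alpha/2,1)$. Outside $B_R$ we have $q\le R^{-2(1-s)}q^s$. By (3) and the case $n=1$ of (8), we can fix $R$ so large that, at every point,

$$P\mathbf 1_{B_R^c}\le R^{-2(1-s)}\int q^s\,d\mu\le\frac\rho2.$$

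Thus $P1\le\rho/2+P\mathbf 1_{B_R}$. Applying $P^{n-1}$ and evaluating at $0$ gives

$$T_n\le\frac\rho2\,T_{n-1}+P^n\mathbf 1_{B_R}(0).\tag{9}$$

It remains to bound this point value by an $L^2$ norm. Let $|\eta|\le1/n$. Since $|\nabla\log q|\le1$, we have $q(S_k)\le e^{1/n}q(\eta+S_k)$ for each $k$. Hence, by (4),

$$P^n\mathbf 1_{B_R}(0)\le e\,P^n\mathbf 1_{B_{R+1}}(\eta).$$

Take the $L^2(q)$ norm over $\eta\in B_{1/n}$. Since $\|\mathbf 1_{B_{1/n}}\|\ge cn^{-d/2}$,

$$P^n\mathbf 1_{B_R}(0)\le Cn^{d/2}\,\|P^n\mathbf 1_{B_{R+1}}\|\le Cn^{d/2}\rho^n.$$

By (9), the numbers $b_n=T_n/\rho^n$ satisfy $b_n\le\frac12b_{n-1}+Cn^{d/2}$, with $b_0=1$. Induction gives $b_n\le1+2Cn^{d/2}$. ∎

## 3. Proof of (a)

Let $G$ be the fundamental solution. We use the following constants $a$ and $\kappa$.

| Equation | $\hat G(t,\xi)^2$ | $\int_0^\infty e^{-t}\hat G(t,\xi)^2\,dt$ | $a$ | $\kappa$ |
|---|---|---|---|---|
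| wave | $\sin^2(t\lvert\xi\rvert)/\lvert\xi\rvert^2$ | $2q(2\xi)$ | $3-\alpha$ | $2^{1-\alpha}$ |
| heat | $e^{-t\lvert\xi\rvert^2}$ | $q(\xi)$ | $1-\alpha/2$ | $1$ |

The wave integral follows from $2\sin^2y=1-\cos2y$. For both equations, $\lambda^a=\kappa\rho$.

The $n$-th term of the chaos series of $u(t,x)$ is the iterated Itô integral, over $0<t_1<\dots<t_n<t$, of

$$\prod_{k=1}^nG(t_{k+1}-t_k,x_{k+1}-x_k),\qquad(t_{n+1},x_{n+1})=(t,x).$$

This kernel, which may be a distribution, has spatial Fourier transform $e^{-ix\cdot S_n}\prod_k\hat G(s_k,S_k)$, where $s_k=t_{k+1}-t_k$. Orthogonality and the Itô isometry give $\mathbb E|u(t,x)|^2=\sum_{n\ge0}J_n(t)$, where $J_0=1$ and

$$J_n(t)=\int_{\substack{s_1,\dots,s_n>0\\ s_1+\dots+s_n<t}}\int\prod_{k=1}^n\hat G(s_k,S_k)^2\,d\mu^{\otimes n}\,ds.$$

Replace $s_k$ by $ts_k$, and replace $\xi_k$ by $\xi_k/t$ (wave) or $\xi_k/\sqrt t$ (heat). Homogeneity of $\mu$ gives $J_n(t)=t^{an}J_n(1)$. By Tonelli's theorem, the table and homogeneity again,

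$$\Gamma(an+1)J_n(1)=\int_0^\infty e^{-t}J_n(t)\,dt=\int\prod_{k=1}^n\Big(\int_0^\infty e^{-s}\hat G(s,S_k)^2\,ds\Big)d\mu^{\otimes n}=\kappa^nT_n.$$

Consequently, with $z=\lambda t$,

$$\mathbb E|u(t,x)|^2=\sum_{n\ge0}\frac{T_n}{\rho^n}\,\frac{z^{an}}{\Gamma(an+1)}.\tag{10}$$

Let $z\ge2a+1$. For a lower bound, keep the one term with $n$ even and $s=an\in(z-2a,z]$. The Proposition and Stirling's formula give

$$\mathbb E|u(t,x)|^2\ge\frac{s^s}{2\Gamma(s+1)}\ge c\,z^{-1/2}e^z.$$

For an upper bound, note that for every $s\ge0$,

$$\Gamma(s+1)\ge\int_{z+1}^\infty y^se^{-y}\,dy\ge(z+1)^se^{-z-1}.$$

Together with the Proposition and $1+1/z\ge e^{1/(2z)}$, this gives

$$\mathbb E|u(t,x)|^2\le Ce^z\sum_{n\ge0}(1+n)^{d/2}e^{-an/(2z)}\le C\,z^{1+d/2}e^z.$$

Taking logarithms proves (a). ∎

## 4. Proof of (b)

**The quadratic form of $P$.** By Plancherel's theorem, $g\mapsto\phi=(2\pi)^{-d/2}\hat g/q$ is a unitary map from complex $H^1(\mathbb R^d)$ onto $L^2(q)$, where $\|g\|_{H^1}^2=\|g\|_2^2+\|\nabla g\|_2^2$. Moreover,

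$$\widehat{|g|^2}(\xi)=\int(q\phi)(\eta+\xi)\,\overline{(q\phi)(\eta)}\,d\eta.$$

Hence

$$\int\Big|\widehat{|g|^2}\Big|\,d\mu\le\langle P|\phi|,|\phi|\rangle\le\rho\|g\|_{H^1}^2,\qquad\int\widehat{|g|^2}\,d\mu=\langle P\phi,\phi\rangle.\tag{11}$$

In case (i), the last integral equals $\int f|g|^2$ for Schwartz $g$, by (1). This identity extends to all $g\in H^1$. Indeed, if Schwartz functions $g_j$ tend to $g$ in $H^1$ and almost everywhere, then $\sqrt f\,g_j$ is Cauchy in $L^2$ by (11), and its limit is $\sqrt f\,g$.

So in both cases $\langle P\phi,\phi\rangle=V(\operatorname{Re}g)+V(\operatorname{Im}g)$. By (6), $\rho$ is the least $\theta$ such that

$$V(g)\le\theta\big(\|g\|_2^2+\|\nabla g\|_2^2\big)\qquad\text{for all real }g\in H^1(\mathbb R^d).\tag{12}$$

**Dilation.** For $\theta>0$, put

$$\Lambda(\theta)=\sup\big\{V(g)-\theta\|\nabla g\|_2^2:\ g\in H^1(\mathbb R^d)\text{ real},\ \|g\|_2=1\big\}.$$

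Replacing $g$ by $r^{d/2}g(r\,\cdot)$ preserves $\|g\|_2$, multiplies $V(g)$ by $r^\alpha$, and multiplies $\|\nabla g\|_2^2$ by $r^2$. The choice $r=\theta^{-1/(2-\alpha)}$ gives $\Lambda(\theta)=\theta^{-\alpha/(2-\alpha)}\Lambda(1)$. By (12), for every $\theta>0$,

$$\rho\le\theta\iff\Lambda(\theta)\le\theta\iff\Lambda(1)\le\theta^{2/(2-\alpha)}.$$

Therefore $\Lambda(1)=\rho^{2/(2-\alpha)}$ and $\mathcal E=\Lambda(\frac12)=2^{\alpha/(2-\alpha)}\Lambda(1)$.

**Center of mass.** It remains to show that $\mathcal E_2=\Lambda(1)$. For real $g\in H^1(\mathbb R^{2d})$ with $\|g\|_2=1$, put $g_y(x)=g(y+\frac x2,y-\frac x2)$. This change of variables preserves Lebesgue measure, and $g_y\in H^1(\mathbb R^d)$ for almost every $y$.

We have $V_2(g)=\int V(g_y)\,dy$. In case (i) this is Tonelli's theorem. In case (ii) it follows from $\widehat{g^2}(\xi,-\xi)=\int\widehat{g_y^2}(\xi)\,dy$ and Fubini's theorem, which applies by (11). The chain rule now gives

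$$V_2(g)-\tfrac12\|\nabla g\|_2^2=\int\Big(V(g_y)-\|\nabla_xg_y\|_2^2\Big)dy-\frac14\iint|\nabla_yg_y(x)|^2\,dx\,dy.$$

The right side is at most $\Lambda(1)\int\|g_y\|_2^2\,dy=\Lambda(1)$. So $\mathcal E_2\le\Lambda(1)$.

Conversely, take $g_y(x)=v(x)\chi(y)$ with real $v,\chi\in H^1(\mathbb R^d)$ and $\|v\|_2=\|\chi\|_2=1$. The right side becomes

$$V(v)-\|\nabla v\|_2^2-\tfrac14\|\nabla\chi\|_2^2.$$

Dilating $\chi$ makes the last term arbitrarily small. Taking the supremum over $v$ gives $\mathcal E_2\ge\Lambda(1)$. This proves (b), and with it the Theorem and (2). ∎

**A check on the constants.** The argument for case (ii) also applies to space-time white noise, where $H=\frac12$ and $m=1/(2\pi)$. Then $P$ has rank one, $\rho=\frac12$ and $T_n=2^{-n}$. For the wave equation, (10) becomes the known formula $\mathbb E|u(t,x)|^2=\cosh(t/\sqrt2)$. For the heat equation we recover the known exponent $\frac14$.

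## References

[BCC] R. M. Balan, L. Chen and X. Chen, *Exact asymptotics of the stochastic wave equation with time-independent noise*, Ann. Inst. Henri Poincaré Probab. Stat. 58 (2022). arXiv:2007.10203.

[BCR] R. Bass, X. Chen and J. Rosen, *Large deviations for Riesz potentials of additive processes*, Ann. Inst. Henri Poincaré Probab. Stat. 45 (2009). arXiv:0712.2401.

[BJQ] R. M. Balan, M. Jolis and L. Quer-Sardanyons, *Intermittency for the hyperbolic Anderson model with rough noise in space*, Stochastic Process. Appl. 127 (2017). arXiv:1605.00024.

[BS] R. M. Balan and J. Song, *Second order Lyapunov exponents for parabolic and hyperbolic Anderson models*, Bernoulli 25 (2019), 3069–3089. Theorem numbers refer to arXiv:1704.02411.

[BS17] R. M. Balan and J. Song, *Hyperbolic Anderson model with space-time homogeneous Gaussian noise*, ALEA Lat. Am. J. Probab. Math. Stat. 14 (2017).

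[CD] D. Conus and R. C. Dalang, *The non-linear stochastic wave equation in high dimensions*, Electron. J. Probab. 13 (2008).

[FK] M. Foondun and D. Khoshnevisan, *On the stochastic heat equation with spatially-colored random forcing*, Trans. Amer. Math. Soc. 365 (2013).

[HLN] J. Huang, K. Lê and D. Nualart, *Large time asymptotics for the parabolic Anderson model driven by spatially correlated noise*, Ann. Inst. Henri Poincaré Probab. Stat. 53 (2017), 1305–1340. arXiv:1509.00897.

[S] B. Simon, *Schrödinger semigroups*, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 447–526.
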